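\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Wulff shapes and Hadwiger's problem]{Wulff shapes and Hadwiger's problem on inner parallel bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along the outer parallel bodies of a convex body, the derivative of each quermassintegral is a fixed multiple of the next one. Hadwiger asked in 1955 for which bodies in $\R^3$ these relations persist along the inner parallel bodies. We solve this problem in every dimension and relative to an arbitrary gauge body. The first $p+1$ relations hold if and only if the medial axis of the body, with the kernel removed, has zero $(n-p)$-dimensional Hausdorff measure. The proof extends a theorem of Saroglou, Soprunov, and Zvavitch on differentiation of the support function of a Wulff shape.

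For $p=n-2$, which includes the nontrivial case of Hadwiger's question, we also list all solutions. They are obtained by integrating increasing families of cap bodies.
\end{abstract}

\maketitle

\section{Introduction}

Steiner's formula says that along the outer parallel bodies of a convex body in $\R^3$ the volume $V$, the surface area $S$, and the integral of mean curvature $M$ satisfy
$$V'=S,\qquad S'=2M,\qquad M'=4\pi.$$
Along the inner parallel bodies only the first identity survives, and the other two become inequalities. These inequalities go back to Bol's work \cite{Bol} on equality in Minkowski's quadratic inequality. Hadwiger \cite{Had} posed the problem of classifying convex bodies according to which of the identities remain true.

We consider the problem in the general form given to it by Hern\'andez Cifre and Saor\'in \cite{HS1}. Let $n\geq 2$ and fix a convex body $E\subset\R^n$, the {\it gauge body}, with the origin in its interior. The {\it inner parallel bodies} of a convex body $K$ are
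$$K_t=\{x\in\R^n : x+tE\subseteq K\},\qquad 0\leq t\leq r.$$
Here the {\it inradius} $r$ is the largest $t$ for which this set is non-empty, and $K_r$ is called the {\it kernel} of $K$. Let $w_i(t)=V(K_t[n-i],E[i])$ be the relative quermassintegrals of $K_t$. For $0\leq p\leq n-1$ we write $K\in\cR_p$ if
\begin{equation}\label{e:def}
w_i'(t)=-(n-i)\,w_{i+1}(t)\qquad\text{for all } 0<t<r \text{ and } 0\leq i\leq p.
\end{equation}
(The relations at the endpoints, which are often included in the definition, follow by continuity.) Hadwiger's problem is to determine the classes $\cR_0\supseteq\cR_1\supseteq\dots\supseteq\cR_{n-1}$.

Our answer is stated in terms of the way homothets of $E$ touch $K$ from inside. For $x\in K$ let $d(x)$ be the largest $t$ with $x\in K_t$. Let $U(x)$ be the set of outer normals $u$, normalized by $h_E(u)=1$, of the hyperplanes that support both $K$ and $x+d(x)E$. The {\it skeleton} of $K$ is
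$$\Sigma=\{x\in K : 0<d(x)<r \text{ and } U(x) \text{ lies in no normal cone of } E\}.$$
If $E$ is the Euclidean unit ball $B^n$, then $\Sigma$ consists of the centers of the balls in $K$ of radius less than $r$ that touch $\partial K$ more than once. This is the medial axis of $K$ with the kernel removed.

\begin{Th}\label{T:main}
Let $K$ and $E$ be convex bodies in $\R^n$ and $0\leq p\leq n-1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K\in\cR_p$;
\item[(b)] $\cH^{n-p}(\Sigma)=0$;
\item[(c)] $\dim\aff U(x)>p$ for every $x\in\Sigma$.
\end{enumerate}
In this case $\Sigma$ has $\sigma$-finite $(n-p-1)$-dimensional Hausdorff measure.
\end{Th}

For $p=n-2$ we can write all solutions down. Recall that a {\it cap body} of $E$ is the convex hull of $E$ and a bounded, possibly empty, set of {\it vertices} $a\notin E$ whose cones
$$C(a)=\{u\in\R^n : \la a,u\ra>h_E(u)\}$$
are pairwise disjoint.

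\begin{Th}\label{T:caps}
A convex body $K\subset\R^n$ belongs to $\cR_{n-2}$ if and only if
\begin{equation}\label{e:rep}
h_K=h_L+\int_0^r h_{T_t}\,dt,
\end{equation}
where $r>0$, $L$ is a compact convex set with empty interior, and $(T_t)_{0<t<r}$ is an increasing family of cap bodies of $E$ such that $h_L$ is linear on $C(a)$ for every vertex $a$ of every $T_t$. In this case $r$ is the inradius and $L$ is the kernel of $K$.
\end{Th}

It is classical that $\cR_0$ contains all convex bodies. Hern\'andez Cifre and Saor\'in \cite{HS1} proved that $\cR_{n-1}$ consists of the sums $L+rE$ with $\dim L<n$, and they treated polytopes and tangential bodies. For smooth and strictly convex $E$ they also showed that membership in $\cR_p$ imposes conditions on the mixed area measures and the extreme normals of all the bodies $K_t$. In \cite{HS3}, again for such $E$, they studied $\cR_{n-2}$ and related its members to cap bodies of bodies from $\cR_{n-1}$. The classes have been applied to Matheron's conjecture \cite{HS2} and to Teissier's problem on the roots of Steiner polynomials \cite{HS3}.

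To our knowledge, the classes with $1\leq p\leq n-3$ had not been determined for any gauge body, nor had $\cR_{n-2}$ for general $E$ when $n\geq3$. Moreover, cap bodies of bodies from $\cR_{n-1}$ do not exhaust $\cR_{n-2}$ even in Hadwiger's original setting, as the example at the end of this section shows. A constant family in \eqref{e:rep} produces such a cap body, and the new solutions come from families that vary. For $n=2$, formula \eqref{e:rep} is the known representation of a planar body by the form bodies of its inner parallel bodies, see \cite{CSY}.

The method comes from the paper of Saroglou, Soprunov, and Zvavitch \cite{SSZ} on Bezout type inequalities. They perturbed a convex body $Q$ by the Wulff shapes of $h_Q+sf$, and proved that the support function of the perturbed body has derivative $f(u)$ at $s=0$ for $S_Q$-almost every $u$. This pointwise form of Aleksandrov's lemma allows one to differentiate mixed volumes other than the volume. Inner parallel bodies are perturbations of this kind, with $f=-h_E$. However, the measures that govern $w_i$ for $i\geq 1$ may charge the exceptional set in the theorem of \cite{SSZ}, and this is exactly why \eqref{e:def} can fail.

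In Section~\ref{S:Wulff} we therefore compute the one-sided derivative for every $u$, and deduce an exact formula for the defect in \eqref{e:def}. In Section~\ref{S:proof} we compare this defect with the size of $\Sigma$ and prove Theorem~\ref{T:main}. In Section~\ref{S:caps} we show that for $K\in\cR_{n-2}$ the pointwise derivative is, up to sign, the support function of a cap body, which gives Theorem~\ref{T:caps}. Section~\ref{S:ex} contains examples in all the classes.

We close with the case that Hadwiger considered, $n=3$ and $E=B^3$. Three distinct points of a sphere are affinely independent. Hence Theorem~\ref{T:main} says that {\it $S'=2M$ holds along the inner parallel bodies of $K$ if and only if no ball in $K$ of radius less than $r$ touches $\partial K$ at exactly two points.} A prolate spheroid has this property, since a ball that touches it twice touches it along a circle. It is smooth, so it is a cap body only of itself, and it is not in $\cR_2$.

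This example can be checked by hand. Let $R_1\geq R_2$ be the principal radii of curvature of the spheroid, viewed as functions of the normal. The inner normal segment reaches the axis at distance $R_2$, and so
$$S(K_t)=\int_{\{R_2>t\}}(R_1-t)(R_2-t)\,du,\qquad 2M(K_t)=\int_{\{R_2>t\}}(R_1+R_2-2t)\,du .$$
The first integrand vanishes where $R_2=t$. Therefore $\frac{d}{dt}S(K_t)=-2M(K_t)$.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and standard facts}
We refer to \cite{Sch} for convex bodies and to \cite{Roc} for convex functions. A {\it convex body} is a compact convex set with interior points. The support function $h_Q(u)=\max_{x\in Q}\la x,u\ra$ is defined for all $u\in\R^n$. The face of $Q$ with outer normal $u\neq0$ and the normal cone at $x\in Q$ are
$$Q^u=\{x\in Q:\la x,u\ra=h_Q(u)\},\qquad N(Q,x)=\{u\in\R^n:\la x,u\ra=h_Q(u)\}.$$
We write $\pos A$ for the convex cone generated by $A$, and $A|P$ for the orthogonal projection of $A$ onto a subspace $P$. Volume is denoted by $V_n$, Hausdorff measure by $\cH^k$, and $Q[m]$ stands for $m$ copies of $Q$.

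The surface area measure of $Q$ is $S_Q(\omega)=\cH^{n-1}(\bigcup_{u\in\omega}Q^u)$ for Borel sets $\omega\subseteq\Sp$. Mixed area measures are non-negative, depend weakly continuously on the bodies, and satisfy
\begin{align}
V(Q,Q_1,\dots,Q_{n-1})&=\frac1n\int_{\Sp}h_Q\,dS(Q_1,\dots,Q_{n-1},\cdot),\label{e:mixed}\\
S_{\lambda Q+E}&=\sum_{i=0}^{n-1}\binom{n-1}{i}\lambda^{n-1-i}S(Q[n-1-i],E[i],\cdot).\label{e:poly}
\end{align}
We use Steiner's formula in the form
\begin{equation}\label{e:Steiner}
V_n(K_t+sE)=\sum_{i=0}^n\binom ni w_i(t)s^i,
\end{equation}
and the following consequence of the Aleksandrov--Fenchel inequality, in which $m=n-i\geq1$:
\begin{equation}\label{e:AF}
V(Q'[m],E[i])\,V(Q[m],E[i])^{m-1}\leq V(Q',Q[m-1],E[i])^m.
\end{equation}

The set $K_t$ is a convex body for $t<r$, while $K_r$ has empty interior. For each $u$ the function $t\mapsto h_{K_t}(u)$ is concave and continuous on $[0,r]$. Consequently $w_i$ is continuous on $[0,r]$. For $i<n$ the function $w_i^{1/(n-i)}$ is concave by the general Brunn--Minkowski theorem, so $w_i$ is locally Lipschitz on $(0,r)$.

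\subsection{Singular points}
Part (i) of the next lemma is due to Anderson and Klee \cite{AK}. Part (ii) is a special case of a theorem of van Handel and Wang \cite{vHW} on arbitrary mixed area measures. One short argument gives both.

\begin{Lemma}\label{L:sing}
Let $Q\subset\R^n$ be a convex body and $0\leq i\leq n-2$.
\begin{enumerate}
\item[(i)] The set of $x\in Q$ with $\dim N(Q,x)\geq i+2$ has $\sigma$-finite $\cH^{n-i-2}$-measure.
\item[(ii)] For $S(Q[n-1-i],E[i],\cdot)$-almost every $u$ there is $x\in Q^u$ with $\dim N(Q,x)\leq i+1$.
\end{enumerate}
\end{Lemma}

Note that (ii) holds trivially for $i=n-1$ as well.

\begin{proof}
Let $A_k$ be the compact set of those $x\in Q$ for which $N(Q,x)\cap B^n$ contains an $(i+2)$-dimensional ball $\Delta_x$ of radius $1/k$. The set in (i) is the union of the $A_k$.

Fix $k$ and $0<\e\leq1$. The nearest point map onto $Q$ is $1$-Lipschitz and sends $x+\Delta_x$ to $x$. Hence, as $x$ runs over an $\e$-separated subset of $A_k$, the sets $x+\Delta_x+\frac{\e}{3}B^n$ are disjoint. They lie in $Q+2B^n$, and each has volume at least $c\e^{n-i-2}$. Therefore $A_k$ can be covered by $C\e^{-(n-i-2)}$ balls of radius $\e$, where $C$ does not depend on $\e$. This proves (i).

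Let $\omega_k$ be the Borel set of $u\in\Sp$ with $Q^u\subseteq A_k$. The normal cone at a relative interior point of $Q^u$ is contained in the normal cone at every point of $Q^u$. So each $u$ that violates (ii) lies in some $\omega_k$. For $\lambda\geq1$, the faces of $\lambda Q+E$ with normals in $\omega_k$ lie in $\lambda A_k+E$, which can be covered by $C\lambda^{n-i-2}$ balls of a fixed radius. The part of a convex surface inside a ball has area at most that of the bounding sphere. Thus \eqref{e:poly} gives
$$\lambda^{n-1-i}S(Q[n-1-i],E[i],\omega_k)\leq S_{\lambda Q+E}(\omega_k)\leq C'\lambda^{n-i-2}.$$
Letting $\lambda\to\infty$ we obtain (ii).
\end{proof}

\subsection{The distance function}
Let $E^\circ=\{h_E\leq1\}$ be the polar body of $E$. The formula
$$d(x)=\min_{u\in\partial E^\circ}\big(h_K(u)-\la x,u\ra\big)$$
extends $d$ to a concave function on $\R^n$ with $K_t=\{d\geq t\}$, and $U(x)$ is the set where the minimum is attained. Put $D(x)=\conv U(x)\subseteq E^\circ$. By the usual rule for a maximum of affine functions, $D(x)$ is the subdifferential of $-d$ at $x$. That is,
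\begin{equation}\label{e:sub}
v\in D(x)\iff d(z)\leq d(x)-\la v,z-x\ra\ \text{ for all } z.
\end{equation}
If $0<t=d(x)<r$, then $0\notin D(x)$, and \cite[Corollary 23.7.1]{Roc} gives
\begin{equation}\label{e:normal}
N(K_t,x)=\pos D(x).
\end{equation}
A convex subset of $E^\circ$ misses $\inte E^\circ$ exactly when it lies in a supporting hyperplane $\la z,\cdot\ra=1$ of $E^\circ$, where $z\in\partial E$. This hyperplane meets $E^\circ$ in $N(E,z)\cap\partial E^\circ$. Hence
\begin{equation}\label{e:Sigma}
\Sigma=\{x: 0<d(x)<r,\ D(x)\cap\inte E^\circ\neq\varnothing\}.
\end{equation}

\section{One-sided derivatives of Wulff shapes}\label{S:Wulff}

All functions in this section are positively homogeneous of degree one.

\begin{Def}
Let $\varphi:\R^n\to\R$ be continuous. Its {\it Wulff shape} is
$$W(\varphi)=\{x\in\R^n:\la x,u\ra\leq\varphi(u)\text{ for all }u\in\R^n\}.$$
\end{Def}

If $\varphi$ is positive away from the origin, then $W(\varphi)$ is the polar of $\conv\{\varphi\leq1\}$. It follows that
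\begin{equation}\label{e:env}
h_{W(\varphi)}(u)=\min\Big\{\sum_j\varphi(u_j):\ \sum_j u_j=u\Big\},
\end{equation}
where the sums are finite. By Carath\'eodory's theorem the minimum is attained with $n+1$ terms.

Given a convex body $Q$ and a continuous $f$, put $Q(s)=W(h_Q+sf)$ for small $s\geq0$, and let
$$q_s=\frac{h_{Q(s)}-h_Q}{s}\qquad(s>0).$$
Translating $Q$ does not change $q_s$, so we may assume that $0\in\inte Q$. Then $|f|\leq Ch_Q$ for some $C$, which gives $(1-Cs)Q\subseteq Q(s)\subseteq(1+Cs)Q$. In particular $Q(s)\to Q$, and the functions $q_s$ are uniformly bounded on $\Sp$. We find their limit by the standard argument for differentiating a minimum, cf. \cite{Dan}.

\begin{Th}\label{T:dif}
Let $u\neq0$ and $x\in Q^u$. As $s$ decreases to $0$, the quotient $q_s(u)$ increases to
$$f_Q(u):=\inf\Big\{\sum_jf(u_j):\ \sum_ju_j=u,\ u_j\in N(Q,x)\Big\}.$$
In particular, $f_Q(u)$ does not depend on the choice of $x$.
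\end{Th}

\begin{proof}
By \eqref{e:env}, $h_{Q(s)}(u)$ is a minimum of affine functions of $s$. So it is concave in $s$, and $q_s(u)$ is monotone. If $u=\sum u_j$ with $u_j\in N(Q,x)$, then $\sum h_Q(u_j)=h_Q(u)$, and \eqref{e:env} gives $q_s(u)\leq\sum f(u_j)$. Thus $q_s(u)\leq f_Q(u)$.

Conversely, let $u_0^s,\dots,u_n^s$ attain the minimum in \eqref{e:env} for $\varphi=h_Q+sf$. Since $\sum h_Q(u_j^s)\geq h_Q(u)$, we have $q_s(u)\geq\sum f(u_j^s)$. The vectors $u_j^s$ stay bounded, so along a sequence $s\to0$ they converge to vectors $u_j$ with $\sum u_j=u$ and $\sum h_Q(u_j)=h_Q(u)=\la x,u\ra$. The non-negative numbers $h_Q(u_j)-\la x,u_j\ra$ then add up to zero, so each $u_j$ lies in $N(Q,x)$. Hence $\lim q_s(u)\geq\sum f(u_j)\geq f_Q(u)$.
\end{proof}

\begin{Rem}
If $N(Q,x)$ is a ray, then $f_Q(u)=f(u)$, and the same holds with $-f$ in place of $f$. By Lemma~\ref{L:sing}(ii) with $i=0$, this is the situation for $S_Q$-almost every $u$. In this way Theorem~\ref{T:dif} contains \cite[Theorem 3.5]{SSZ}.
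\end{Rem}

The next statement extends Aleksandrov's lemma \cite[Lemma 7.5.3]{Sch} from the volume to all quermassintegrals. Its proof follows Aleksandrov's scheme, except that the limit $f_Q$ need not be continuous.

\begin{Th}\label{T:var}
Let $0\leq i\leq n-1$ and $m=n-i$. Then
$$\lim_{s\to0^+}\frac{V(Q(s)[m],E[i])-V(Q[m],E[i])}{s}=\frac mn\int_{\Sp}f_Q\,dS(Q[m-1],E[i],\cdot).$$
\end{Th}

\begin{proof}
Denote the quotient on the left by $F(s)$ and the right-hand side by $mJ$. By \eqref{e:mixed}, Theorem~\ref{T:dif}, and monotone convergence,
$$V(Q(s),Q[m-1],E[i])=V(Q[m],E[i])+sJ+o(s).$$
Substituting this into \eqref{e:AF} with $Q'=Q(s)$ we get $\limsup F(s)\leq mJ$.

On the other hand, replacing the copies of $Q$ by $Q(s)$ one at a time gives
$$F(s)=\frac1n\sum_{j=0}^{m-1}\int_{\Sp}q_s\,dS(Q(s)[j],Q[m-1-j],E[i],\cdot).$$
Fix a small $\sigma>0$. For $s<\sigma$ we have $q_s\geq q_\sigma$, and $q_\sigma$ is continuous. By weak continuity of the mixed area measures,
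$$\liminf_{s\to0^+}F(s)\geq\frac mn\int_{\Sp}q_\sigma\,dS(Q[m-1],E[i],\cdot).$$
As $\sigma\to0$ the right-hand side tends to $mJ$.
\end{proof}

We now apply these results to inner parallel bodies. For $0<t<r$ let $-\gamma_t(u)$ denote the right derivative of $h_{K_t}(u)$ with respect to $t$.

\begin{Cor}\label{C:inner}
Let $0<t<r$.
\begin{enumerate}
\item[(i)] For $u\neq0$ and $x\in K_t^u$ we have $\gamma_t(u)=\max\{\lambda>0:u\in\lambda D(x)\}$. Moreover $\gamma_t(u)\geq h_E(u)$, with equality if $x\notin\Sigma$.
\item[(ii)] For $0\leq i\leq n-1$ the right derivative of $w_i$ at $t$ equals
$$-(n-i)w_{i+1}(t)-\frac{n-i}{n}\int_{\Sp}(\gamma_t-h_E)\,dS(K_t[n-1-i],E[i],\cdot).$$
\end{enumerate}
Consequently, $K\in\cR_p$ if and only if, for all $i\leq p$ and almost all $t$, the equality $\gamma_t=h_E$ holds $S(K_t[n-1-i],E[i],\cdot)$-almost everywhere.
\end{Cor}

\begin{proof}
We have $K_{t+s}=W(h_{K_t}-sh_E)$. By Theorem~\ref{T:dif}, $\gamma_t(u)$ is the supremum of $\sum h_E(u_j)$ over the decompositions of $u$ within $N(K_t,x)$. By \eqref{e:normal} each $u_j$ splits further into non-negative multiples of vectors of $U(x)$, and splitting does not decrease the sum. Since $h_E=1$ on $U(x)$, the formula in (i) follows. The inequality holds because $D(x)\subseteq E^\circ$. If $x\notin\Sigma$, then $D(x)\subseteq\partial E^\circ$ by \eqref{e:Sigma}, and we get equality.

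Part (ii) is Theorem~\ref{T:var} combined with \eqref{e:mixed}. For the last claim, recall that $w_i$ is locally Lipschitz and $w_{i+1}$ is continuous. So \eqref{e:def} holds for all $t$ once it holds for almost all $t$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

It is convenient to add a fourth condition:
\begin{enumerate}
\item[(d)] $\dim N(K_{d(x)},x)\geq p+2$ for every $x\in\Sigma$.
\end{enumerate}
We prove (a)$\Rightarrow$(b) in Section~\ref{SS:ab} and (b)$\Rightarrow$(d) in Section~\ref{SS:bd}. The remaining implications (d)$\Rightarrow$(a) and (d)$\Rightarrow$(c)$\Rightarrow$(b) are in Section~\ref{SS:rest}.

\subsection{The skeleton of a body in $\cR_p$ is small}\label{SS:ab}
The idea is to estimate in two ways the volume that is lost when $K_{t-s}$ is replaced by its subset $K_t+sE$.

\begin{Prop}\label{P:small}
If $K\in\cR_p$, then $\cH^{n-p}(\Sigma)=0$.
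\end{Prop}

\begin{proof}
For small $s>0$ put
$$I(s)=\int_s^rV_n\big(K_{t-s}\setminus(K_t+sE)\big)\,dt.$$
By \eqref{e:def}, $w_0^{(i)}=(-1)^i\frac{n!}{(n-i)!}w_i$ for $i\leq p+1$. Since $w_{p+1}$ is uniformly continuous, Taylor's formula gives
$$V_n(K_{t-s})=\sum_{i=0}^{p+1}\binom niw_i(t)s^i+o(s^{p+1})$$
uniformly in $t\in(s,r)$. Comparing with \eqref{e:Steiner} we obtain
\begin{equation}\label{e:upper}
I(s)=o(s^{p+1}).
\end{equation}

By \eqref{e:Sigma}, the skeleton is a countable union of compact sets of the form
$$\Sigma_\delta=\{x:\ \delta\leq d(x)\leq r-\delta,\ D(x)\cap(1-\delta)E^\circ\neq\varnothing\},\qquad 0<\delta<1.$$
Suppose that $\cH^{n-p}(\Sigma_\delta)>0$ for some $\delta$. Choose $\kappa$ with $E^\circ\subseteq\kappa B^n$, so that $d$ is $\kappa$-Lipschitz. Let $0<s\leq\delta$ and $\e=\delta s/(4\kappa)$.

Take $x\in\Sigma_\delta$, a vector $v\in D(x)$ with $h_E(v)\leq1-\delta$, and a point $y$ with $|y-x|\leq\e$. If $y\in z+sE$ for some $z\in K_t$, then \eqref{e:sub} yields
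$$t\leq d(z)\leq d(x)-\la v,y-x\ra+sh_E(v)\leq d(x)+s-\tfrac34\delta s.$$
On the other hand, $d(y)\geq d(x)-\frac14\delta s$. Therefore $y\in K_{t-s}\setminus(K_t+sE)$ whenever
$$d(x)+s-\tfrac34\delta s<t\leq d(x)+s-\tfrac14\delta s.$$
This interval has length $\delta s/2$ and lies in $[s,r]$. By Fubini's theorem,
$$I(s)\geq\frac{\delta s}{2}\,V_n(\Sigma_\delta+\e B^n).$$

Since $\cH^{n-p}(\Sigma_\delta)>0$, a maximal $2\e$-separated subset of $\Sigma_\delta$ has at least $c\e^{-(n-p)}$ points, where $c>0$ does not depend on $\e$. The balls of radius $\e$ around these points do not overlap, so $V_n(\Sigma_\delta+\e B^n)\geq c'\e^p$. Thus $I(s)\geq c''s^{p+1}$, contrary to \eqref{e:upper}.
\end{proof}

\subsection{A small contact set forces a large skeleton}\label{SS:bd}
The following lemma is close in spirit to the theorems of Albano and Cannarsa \cite{AC} on propagation of singularities. Here a face of a convex set means an extreme convex subset, not necessarily an exposed one.

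\begin{Lemma}\label{L:prop}
Let $x_0\in\inte K$, and let $G$ be a $j$-dimensional face of $D(x_0)$ such that $G\cap\inte E^\circ\neq\varnothing$ and $0\notin\aff G$. Then $\cH^{n-j}(\Sigma)>0$.
\end{Lemma}

\begin{proof}
Consider the convex function
$$g(v)=\max_{z\in K}\big(\la z,v\ra+d(z)\big),\qquad v\in\R^n.$$
By conjugate duality, $\partial g(v)$ is the set of points $z\in K$ at which the maximum is attained. By \eqref{e:sub}, a point $x\in\inte K$ is such a maximizer if and only if $v\in D(x)$. In particular, the affine function $\ell=\la x_0,\cdot\ra+d(x_0)$ satisfies $\ell\leq g$, with equality exactly on $D(x_0)$.

Pick $v_0$ in the relative interior of $G$. Then $v_0\in\inte E^\circ$. Since $0\notin\aff G$, the vector $v_0$ is non-zero and not parallel to $\aff G$. So there is a linear subspace $P$ of dimension $n-j$ with $P\cap\aff G=\{v_0\}$. As $G$ is a face, $v_0$ is an extreme point of the compact convex set $Z=D(x_0)\cap P$. Let $O$ be an open ball in $P$, centered at $v_0$ and contained in $(\inte E^\circ)\setminus\{0\}$. Then $v_0\notin\conv(Z\setminus O)$, so there is an affine function $\alpha$ on $P$ that is positive at $v_0$ and negative on $Z\setminus O$.

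On the compact set $\partial O\cap\{\alpha\geq0\}$ we have $g>\ell$. Hence for small $\e>0$ the function $g-\ell-\e\alpha$ is positive on all of $\partial O$, while it is negative at $v_0$. Its minimum over the closure of $O$ is therefore attained in $O$, and this remains true after adding any sufficiently small linear function. It follows that the subgradients of $g|_P$ at points of $O$ cover a non-empty open set $\Omega\subseteq P$.

Let $y\in\Omega$. By \cite[Theorem 23.9]{Roc}, $y$ is the projection onto $P$ of a point $x\in\partial g(v)$, for some $v\in O$. There are three cases.
\begin{itemize}
\item If $d(x)=0$, then $x\in K^v$. Since $v\in P\setminus\{0\}$, the point $y$ lies in the boundary of $K|P$ in $P$.
\item If $d(x)=r$, then $x\in K_r^v$, and $y$ lies in the boundary of $K_r|P$ in $P$.
\item If $0<d(x)<r$, then $v\in D(x)\cap\inte E^\circ$, and so $x\in\Sigma$.
\end{itemize}
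The boundary of a convex set is a null set. Thus $\Sigma|P$ contains almost all of $\Omega$, and $\cH^{n-j}(\Sigma)>0$.
\end{proof}

For $x\in\Sigma$ choose a point $v_x$ that minimizes $h_E$ on $D(x)$, and let $G_x$ be the face of $D(x)$ that contains $v_x$ in its relative interior. Then $0<h_E(v_x)<1$. Also $0\notin\aff G_x$, since otherwise $(1-\e)v_x\in G_x$ for small $\e>0$.

Now assume (b). If $j=\dim G_x$ were at most $p$, then Lemma~\ref{L:prop} would give $\cH^{n-j}(\Sigma)>0$, and hence $\cH^{n-p}(\Sigma)>0$. So
\begin{equation}\label{e:Gx}
\dim G_x\geq p+1.
\end{equation}
Since $0\notin\aff G_x$, the cone $\pos G_x$ has dimension at least $p+2$. By \eqref{e:normal} this proves (d).

\subsection{Completion of the proof}\label{SS:rest}
Assume (d), and let $0<t<r$ and $i\leq p$. By Lemma~\ref{L:sing}(ii), for $S(K_t[n-1-i],E[i],\cdot)$-almost every $u$ there is $x\in K_t^u$ with $\dim N(K_t,x)\leq p+1$. By (d) this point is not in $\Sigma$, so $\gamma_t(u)=h_E(u)$ by Corollary~\ref{C:inner}(i). The last part of that corollary gives (a).

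Next, (d) implies (c), because \eqref{e:normal} shows that $\dim N(K_{d(x)},x)\leq\dim\aff U(x)+1$.

Finally, assume (c) and consider the convex body $\{(x,t):0\leq t\leq d(x)\}$ in $\R^{n+1}$. For $x\in\Sigma$, its normal cone at $(x,d(x))$ contains $U(x)\times\{1\}$, so this cone has dimension at least $p+2$. We apply Lemma~\ref{L:sing}(i) in $\R^{n+1}$ with $i=p$ and project to $\R^n$. It follows that $\Sigma$ has $\sigma$-finite $\cH^{n-p-1}$-measure. This proves (b) and the last assertion of the theorem.\qed

\section{Cap bodies and the class $\cR_{n-2}$}\label{S:caps}

In this section we prove Theorem~\ref{T:caps}. If $T$ is a cap body of $E$, then $h_T=\la a,\cdot\ra$ on the open convex cone $C(a)$ of each vertex $a$, and $h_T=h_E$ outside these cones. We need one simple observation.

\begin{Lemma}\label{L:nest}
Let $T\subseteq T'$ be cap bodies of $E$. For each vertex $a$ of $T$ there is a vertex $a'$ of $T'$ with $C(a)\subseteq C(a')$.
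\end{Lemma}

\begin{proof}
On $C(a)$ we have $h_{T'}\geq h_T>h_E$. So the connected set $C(a)$ is covered by the disjoint open cones of the vertices of $T'$.
\end{proof}

\subsection{Every body in $\cR_{n-2}$ has the form \eqref{e:rep}}
Let $K\in\cR_{n-2}$, so that $\cH^2(\Sigma)=0$. Put $L=K_r$ and fix $0<t<r$. We first determine the normal cone of $K_t$ at a point $x\in\Sigma$ with $d(x)=t$.

By \eqref{e:Gx} the face $G_x$ has dimension $n-1$, and it spans a hyperplane $H=\{\la a,\cdot\ra=1\}$ for some $a=a(x)$. Since $H$ meets $\inte E^\circ$, we have $a\notin E$. The proper faces of $G_x$ are faces of $D(x)$ of dimension at most $n-2$, and their affine hulls miss the origin. By Lemma~\ref{L:prop} they do not meet $\inte E^\circ$. Thus the relative boundary of $G_x$ lies in $\partial E^\circ$, which means that
$$G_x=H\cap E^\circ.$$
Either $D(x)=G_x$, or $G_x$ is a facet of $D(x)$. In both cases $\la a,\cdot\ra\geq1$ on $D(x)$, since $(1-\e)v_x\notin D(x)$ for $\e>0$. So every ray from the origin that meets $D(x)$ enters it through $G_x$. By \eqref{e:normal} and Corollary~\ref{C:inner}(i),
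\begin{equation}\label{e:cone}
N(K_t,x)=\{u:\la a,u\ra\geq h_E(u)\},\qquad \gamma_t=\la a,\cdot\ra\ \text{ on }N(K_t,x).
\end{equation}

The interior of this cone is $C(a(x))$. Normal cones at distinct points have disjoint interiors, so the cones $C(a(x))$ with $x\in\Sigma$ and $d(x)=t$ are pairwise disjoint. Suppose $u\neq0$ lies in none of them, and take $x\in K_t^u$. Then $\gamma_t(u)=h_E(u)$, by \eqref{e:cone} if $x\in\Sigma$ and by Corollary~\ref{C:inner}(i) otherwise. The function $\gamma_t$ is bounded on $\Sp$, so the points $a(x)$ form a bounded set. We conclude that $\gamma_t=h_{T_t}$, where $T_t$ is the cap body of $E$ with these vertices.

The function $t\mapsto h_{K_t}(u)$ is concave and continuous on $[0,r]$, with right derivative $-h_{T_t}(u)$. Hence the family $T_t$ is increasing and \eqref{e:rep} holds.

Finally, let $a$ be a vertex of $T_t$ and $t\leq s<r$. By Lemma~\ref{L:nest} and \eqref{e:cone}, the cone $C(a)$ lies in a normal cone of $K_s$, so $h_{K_s}$ is linear on $C(a)$. Letting $s\to r$ we see that $h_L$ is linear on $C(a)$.

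\subsection{Every body of the form \eqref{e:rep} is in $\cR_{n-2}$}
Let $K$, $L$, $r$, and $T_t$ be as in \eqref{e:rep}. For $0<t<r$ define a convex body $Q_t$ by
$$h_{Q_t}=h_L+\int_t^rh_{T_s}\,ds.$$
By Lemma~\ref{L:nest} and the assumption on $L$, the function $h_{Q_t}$ is linear on $C(a)$ for each vertex $a$ of $T_t$.

We claim that $K_t=Q_t$. Since $T_s\supseteq E$, we have $Q_t+tE\subseteq K$, that is, $Q_t\subseteq K_t$. For the opposite inclusion, suppose first that $u$ lies in none of the cones of $T_t$. Then $h_{T_s}(u)=h_E(u)$ for all $s\leq t$, and so
$$h_{K_t}(u)\leq h_K(u)-th_E(u)=h_{Q_t}(u).$$
Now let $u\in C(a)$ for a vertex $a$ of $T_t$. The section of $C(a)$ by the hyperplane through $u$ orthogonal to $a$ is bounded, so $u=u_1+u_2$ with $u_1,u_2\in\partial C(a)$. The vectors $u_1$ and $u_2$ lie in none of the cones of $T_t$. Therefore
$$h_{K_t}(u)\leq h_{K_t}(u_1)+h_{K_t}(u_2)\leq h_{Q_t}(u_1)+h_{Q_t}(u_2)=h_{Q_t}(u),$$
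and the claim follows. In particular $K_r=\bigcap_{t<r}Q_t=L$. Since $L$ has empty interior, $r$ is the inradius of $K$ and $L$ is its kernel.

An increasing family of convex bodies is continuous outside a countable set of parameters, because its mean width is. At the points of continuity $\gamma_t=h_{T_t}$. If $u$ lies in a cone of $T_t$, then $h_{K_t}$ is linear near $u$, so $K_t^u$ is a single point with an $n$-dimensional normal cone. By Lemma~\ref{L:sing}(ii), such $u$ form a null set for $S(K_t[n-1-i],E[i],\cdot)$ whenever $i\leq n-2$. For all other $u$ we have $h_{T_t}(u)=h_E(u)$. Corollary~\ref{C:inner} now shows that $K\in\cR_{n-2}$.\qed

\section{Examples}\label{S:ex}

For $1\leq p\leq n-3$, Theorem~\ref{T:main} gives a criterion and not a parametrization. It is easy to apply, and the following proposition produces many bodies in each class.

\begin{Prop}\label{P:ex}
Let $Y\subset\R^n$ be a subspace of dimension $m$, where $1\leq m\leq n-1$. Suppose that $h_K$ agrees on $\partial E^\circ$ with a convex function $\varphi:\R^n\to\R$ that is constant in the directions orthogonal to $Y$. Then $K\in\cR_{n-1-m}$. If, in addition, $\varphi|_Y$ is of class $C^2$ with positive definite Hessian, then $K\notin\cR_{n-m}$.
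\end{Prop}

\begin{proof}
Every point of $E^\circ$ lies on a chord orthogonal to $Y$, and $\varphi$ is constant on this chord. So an affine function that is at most $\varphi$ on $\partial E^\circ$ is at most $\varphi$ on $E^\circ$. For $x\in\Sigma$ this applies to $\la x,\cdot\ra+d(x)$. This function equals $\varphi$ on $U(x)$ and hence, by convexity, on $D(x)$. Thus $x$ is a subgradient of $\varphi$ at an interior point of $E^\circ$, which forces $x\in Y$. So $\Sigma\subseteq Y$, and $K\in\cR_{n-1-m}$ by Theorem~\ref{T:main}.

Under the additional assumption, let $v\in Y\cap\inte E^\circ$ and $x=\nabla\varphi(v)$. The tangent affine function of $\varphi$ at $v$ is at most $h_K$ on $\partial E^\circ$, with equality at the ends of a chord through $v$. Hence $d(x)=\varphi(v)-\la x,v\ra$ and $v\in D(x)$. Taking $v=0$ shows that $r=\varphi(0)$. For small $v\neq0$, strict convexity gives $0<d(x)<r$, and so $x\in\Sigma$. These points fill a non-empty open subset of $Y$. Therefore $\cH^m(\Sigma)>0$ and $K\notin\cR_{n-m}$.
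\end{proof}

\begin{Cor}\label{C:ex}
\begin{enumerate}
\item[(i)] Let $Y$ be as above. If a convex body is the convex hull of a compact family of homothets $y+\rho E$ with $y\in Y$ and $\rho\geq0$, then it belongs to $\cR_{n-1-m}$.
\item[(ii)] For every gauge body the classes $\cR_0,\dots,\cR_{n-1}$ are all different.
\item[(iii)] Let $E=B^n$. An ellipsoid whose shortest semi-axis has multiplicity $k<n$ belongs to $\cR_{k-1}$ and not to $\cR_k$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (i) take $\varphi(v)=\max(\la y,v\ra+\rho)$, the maximum being over the family. For (ii), let $E^\circ\subseteq\kappa B^n$ and $\e=\kappa^{-2}$, and use the family with $y\in Y$, $|y|\leq2\e\kappa$, and $\rho=1-|y|^2/(4\e)$. Its convex hull contains $E$, and its support function agrees on $\partial E^\circ$ with $\varphi(v)=1+\e\big|v|Y\big|^2$. For (iii), let the semi-axes be $a_1,\dots,a_{n-k}>b$ together with $k$ copies of $b$, and take
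$$\varphi(v)=\Big(b^2+\sum_{j=1}^{n-k}(a_j^2-b^2)v_j^2\Big)^{1/2}.\qedhere$$
\end{proof}

For the prolate spheroid in $\R^3$ with semi-axes $a>b=b$, a direct integration shows that \eqref{e:rep} holds with $L=\{0\}$, $r=b$, and
$$T_t=\conv\Big(B^3\cup\Big\{\pm\frac{t\sqrt{a^2-b^2}}{b\sqrt{b^2-t^2}}\,e_1\Big\}\Big).$$
In general no symmetry is needed. When $L$ is a point, every bounded increasing family of cap bodies is admissible in Theorem~\ref{T:caps}. The vertices may move along space curves, and a cap may split into several smaller ones as $t$ decreases.

\end{document}
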